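\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Transverse angular momentum in position space for targets of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic spatial distributions of transverse orbital angular momentum, intrinsic spin and total angular momentum in a moving hadron are known for spin 0 and spin 1/2. We derive them in closed form for any spin $j$ and any target momentum. The key step is an exact identity that expresses a matrix element with longitudinal momentum transfer through matrix elements in the elastic frame. As a result, the transverse orbital distribution, although defined by a three-dimensional construction, is fixed by the two-dimensional distributions of the energy-momentum tensor. We show that the distributions contain $(j+1)(2j+1)$ multipole amplitudes, selected by a reflection rule on the polarization. We recover the spin-0 and spin-1/2 amplitudes, list the six spin-1 amplitudes, and verify the transverse spin sum rule for all $j$. At large momentum, both the divergent and the finite part of the distribution are determined by the light-front momentum density, and the finite part carries the entire sum rule.
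\end{abstract}
\end{frontmatter}

\section{Introduction}

How the spin of a hadron is shared among quarks and gluons, and where it resides inside the hadron, are central questions in QCD and part of the program of the Electron-Ion Collider~\cite{EIC}. They are usually asked about the nucleon. They apply equally to the deuteron, to vector mesons, to the $\Delta$ and to nuclei, whose tensor polarizations have no counterpart at spin 1/2.

The decomposition of the total angular momentum (TAM) into orbital angular momentum (OAM) and intrinsic spin is well understood along the direction of motion~\cite{JM,Ji,LL}. The transverse components do not commute with longitudinal boosts, and several sum rules have been proposed for them~\cite{BLT,Leader,JiYuan}. Their differences reflect the choice of pivot. About the center of spin, the transverse TAM is independent of the target momentum~\cite{Lorce18,Lorce21}.

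Spatial distributions follow from off-forward matrix elements of the energy-momentum tensor (EMT). The elastic frame (EF), in which the momentum transfer is purely transverse, connects the Breit frame (BF) picture~\cite{Polyakov} with the light-front (LF) picture~\cite{Burkardt} as the target momentum grows~\cite{LMP,LMT}. EMT distributions in the EF have been worked out for spin 1/2~\cite{WonLorce}, spin 1~\cite{KSFK} and spin 3/2~\cite{LHKK}.

Transverse OAM is harder, because it contains the longitudinal position and hence a derivative with respect to the longitudinal momentum transfer $\Delta^z$, which vanishes in the EF. Lorc\'e, Mukherjee, Singh and Won~\cite{LMSW1} therefore introduced a three-dimensional (3D) generic frame (GF). By projecting on the transverse plane, they obtained the transverse OAM, spin and TAM distributions for spin 0 and spin 1/2. They later added boost distributions, other pivots and the LF formulation~\cite{LMSW2}, and Won treated the parity-odd partners for the nucleon~\cite{Won}. These results rest on parametrizations specific to $j\leq 1/2$. To our knowledge, the transverse OAM distribution at finite target momentum has not been obtained for any higher spin.

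Here we solve the problem for all spins. We first show that the GF matrix elements, and in particular their $\Delta^z$ derivative, are determined by EF matrix elements at the same momentum. This gives a formula for the transverse OAM distribution, Eq.~\eqref{main}, which has the same form for every spin and uses no parametrization. We then evaluate it in terms of form factors, Eqs.~\eqref{closed}--\eqref{Xe}, and determine its polarization content and its behavior at large momentum. We rely on the standard method of boosting BF amplitudes~\cite{DDM}, used for EF distributions in Refs.~\cite{WonLorce,KSFK,LHKK,LorceWang}. Our use of rotational covariance is in the spirit of the LF angular conditions~\cite{Keister,CarlsonJi}. These constrain amplitudes at zero longitudinal momentum transfer, whereas we use the symmetry to move away from that point.

In Sec.~\ref{sec2} we recall the operators and give their BF matrix elements for any spin. In Sec.~\ref{sec3} we derive the distributions, specialize them to $j\leq1$, and discuss the sum rule and the infinite-momentum limit. We conclude in Sec.~\ref{sec4}.

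\section{Angular Momentum Operators and Their Matrix Elements\label{sec2}}

\subsection{Angular Momentum and Energy-Momentum Tensor in QCD}

As in Ref.~\cite{LMSW1}, we use the local, gauge-invariant and asymmetric EMT, together with the quark spin current~\cite{LL},
\begin{equation}
\hat T_q^{\mu\nu}=\bar\psi\gamma^\mu\tfrac{i}{2}\overleftrightarrow{D}^\nu\psi,\qquad
\hat T_G^{\mu\nu}=-2\,\mathrm{Tr}\,F^{\mu\lambda}F^\nu{}_{\lambda}+\tfrac12 g^{\mu\nu}\,\mathrm{Tr}\,F^{\lambda\rho}F_{\lambda\rho},\qquad
\hat S_q^\mu=\tfrac12\bar\psi\gamma^\mu\gamma_5\psi ,
\end{equation}
and we set $\hat S^\mu_G=0$. For $a=q,G$, the OAM density is $\epsilon^{ikl}r^k\hat T_a^{0l}$ and the intrinsic spin density is $\hat S_a^i$. With $\epsilon_{0123}=1$, the equations of motion give~\cite{LL,LMP}
\begin{equation}
\hat T_a^{\alpha\beta}-\hat T_a^{\beta\alpha}=-\epsilon^{\mu\alpha\beta\lambda}\partial_\mu\hat S_{a,\lambda}.
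\label{eom}
\end{equation}
Our formulas hold for quarks and gluons separately, and we drop the label $a$ until it is needed.

\subsection{Matrix Elements for Arbitrary Spin}

The target has mass $M>0$ and spin $j$. We regard $\mathcal M[\hat O]=\langle p',s'|\hat O(0)|p,s\rangle$ as a matrix in the canonical spin labels, with covariantly normalized states, and denote the spin-$j$ matrices by $\bm\Sigma$. We write
\begin{equation}
P=\tfrac12(p'+p),\qquad \Delta=p'-p,\qquad t=\Delta^2=-4M^2\tau,\qquad m=\sqrt{P^2}=M\sqrt{1+\tau}.
\end{equation}
Matrix elements are assumed to be smooth functions of the momenta.

In the BF, $P=(m,\bm 0)$ and $\Delta=(0,\bm q)$. There we define $B^{\mu\nu}(\bm q)=\mathcal M[\hat T^{\mu\nu}]/2m$ and $B_S^\mu(\bm q)=\mathcal M[\hat S^\mu]/2m$. Let $\Sigma^{i_1\cdots i_\ell}$ be the symmetric traceless part of $\Sigma^{i_1}\cdots\Sigma^{i_\ell}$, and let
\begin{equation}
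Y^\ell(\bm q)=\Sigma^{i_1\cdots i_\ell}q^{i_1}\cdots q^{i_\ell},\qquad 0\leq\ell\leq 2j .
\end{equation}
Subscripts on these harmonic polynomials denote derivatives, for instance $Y^\ell_{ik}=\partial^2Y^\ell/\partial q^i\partial q^k$. The most general BF amplitudes are
\begin{equation}
\begin{aligned}
B^{00}&=\sum_{\ell\ \rm even}\mathcal E_\ell Y^\ell,\qquad
B^{0k}=\frac i2\sum_{\ell\ \rm odd}\mathcal L_\ell\,(\bm\nabla Y^\ell\times\bm q)^k,\qquad
B^{k0}=\frac i2\sum_{\ell\ \rm odd}(\mathcal L_\ell+2\mathcal S_\ell)(\bm\nabla Y^\ell\times\bm q)^k,\\
B^{ik}&=\sum_{\ell\ \rm even}\left[(\mathcal C_\ell\,\delta^{ik}+\mathcal D_\ell\, q^iq^k)Y^\ell+\mathcal F_\ell\,(q^iY^\ell_k+q^kY^\ell_i)+\mathcal H_\ell Y^\ell_{ik}\right],\\
B_S^0&=0,\qquad B_S^k=\sum_{\ell\ \rm odd}\left[\mathcal S_\ell Y^\ell_k+\mathcal G_\ell\, q^kY^\ell\right],
\end{aligned}
\label{BF}
\end{equation}
where the form factors are real functions of $t$, regular at $t=0$.

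To see this, couple the spin multipole $\ell$ to a partial wave $\ell'$ in $\bm q$. Time reversal and hermiticity allow only even $\ell$ in $B^{00}$, $B^{ik}$, $B_S^0$, and only odd $\ell$ in the other components. Parity allows only even $\ell'$ in $B^{00}$, $B^{ik}$, $B_S^k$, and only odd $\ell'$ in the others. This leaves $\ell'=\ell$ for $B^{00}$, $B^{0k}$, $B^{k0}$ and the trace of $B^{ik}$. It leaves $\ell'=\ell,\ell\pm2$ for the symmetric traceless part of $B^{ik}$, $\ell'=\ell\pm1$ for $B_S^k$, and nothing for $B^0_S$. Equation~\eqref{eom} then gives $B^{ik}=B^{ki}$ and $B^{k0}=B^{0k}+i(\bm B_S\times\bm q)^k$. The remaining couplings are spanned by the structures in Eq.~\eqref{BF}. Reality follows from $B(\bm q)^\dagger=B(-\bm q)$, and regularity from the threshold behavior $|\bm q|^{\ell'}$ of each partial wave.

Apart from the axial form factors $\mathcal S_\ell$ and $\mathcal G_\ell$, Eq.~\eqref{BF} contains 3, 4, 9 and 10 form factors for $j=0,\frac12,1,\frac32$. These numbers agree with the covariant parametrizations~\cite{LMSW1,CCFL,LHKK}; see Ref.~\cite{CLLM} for covariant multipoles at any spin.

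\section{Angular Momentum Distributions\label{sec3}}

\subsection{Matrix Elements in the Generic Frame}

In the GF one has $\bm P=P^z\hat{\bm z}$, with $\bm\Delta$ unrestricted~\cite{LMSW1}. It is reached from the BF by a boost $\Lambda$ along $z$, with
\begin{equation}
\gamma=\frac{P^0}{m},\qquad \beta=\frac{P^z}{P^0},\qquad \bm q=\left(\bm\Delta_\perp,\frac{\Delta^z}{\gamma}\right).
\end{equation}
We set $Q=|\bm\Delta_\perp|$ and use the right-handed triad $\bm e=\bm\Delta_\perp/Q$, $\bm n=\hat{\bm z}\times\bm e$, $\hat{\bm z}$. The indices $e,n,z$ denote components along these vectors.

For any local tensor operator with BF amplitude $B$, Lorentz covariance gives
\begin{equation}
\mathcal M(P,\Delta)=2m\;e^{i\omega_+\Sigma^n}\,\Lambda B(\bm q)\;e^{i\omega_-\Sigma^n},\qquad
\tan\frac{\omega_\pm}{2}=\frac{P^zQ}{2(P^0+m)(m+M)\pm P^zq^z},
\label{boost}
\end{equation}
where $\Lambda$ acts on each Lorentz index. Wigner angles for general kinematics are also derived in Ref.~\cite{Won}; we include a short derivation to fix the signs.

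In $SL(2,\mathbb C)$, the boost $\Lambda$ is proportional to $P^0+m+P^z\sigma^z$, and the canonical boost to the BF momentum $\bm k=\pm\bm q/2$ is proportional to $m+M+\bm\sigma\cdot\bm k$. Their product $h$ equals a pure boost times the Wigner rotation $R_\pm$. The sum of a pure boost and its inverse is a positive multiple of the identity, so that
\begin{equation}
R_\pm\propto h+(h^\dagger)^{-1}\propto(P^0+m)(m+M)+P^z\left[k^z+i\bm\sigma\cdot(\hat{\bm z}\times\bm k)\right].
\end{equation}
Hence $R_\pm=e^{\pm i\omega_\pm\sigma^n/2}$. Equation~\eqref{boost} is then the transformation law $\mathcal M=2m\,D^{(j)}(R_+)\,\Lambda B\,D^{(j)}(R_-)^\dagger$~\cite{DDM}.

In the EF, where $\Delta^z=0$, both angles reduce to the function $\omega(t,P^z)$ given by
\begin{equation}
\cos\omega=\frac{MP^0+m^2}{m(P^0+M)},\qquad \sin\omega=\frac{P^z\sqrt{-t}}{2m(P^0+M)}.
\label{omega}
\end{equation}
This is the angle $-\theta$ of Ref.~\cite{LMSW1}. The logarithmic derivative of $\tan(\omega_\pm/2)$ gives
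\begin{equation}
\left.\frac{\partial\omega_\pm}{\partial q^z}\right|_{q^z=0}=\mp\frac{\sin\omega\,\tan(\omega/2)}{Q}=\mp\frac{1-\cos\omega}{Q}.
\label{domega}
\end{equation}

\subsection{Definition of the Transverse Distributions}

We adopt the phase-space definitions of Ref.~\cite{LMSW1}, at time zero and with the center of spin at the origin:
\begin{equation}
O(\bm r,P^z)=\int\frac{d^3\Delta}{(2\pi)^3}\,e^{-i\bm\Delta\cdot\bm r}\,\tilde O,\qquad
\tilde O=\frac{\mathcal M[\hat O]}{2\sqrt{p'^0p^0}} .
\end{equation}
Integrating the OAM density over $r^z$ gives
\begin{equation}
L^i_\perp(\bm b_\perp,P^z)=\int\frac{d^2\Delta_\perp}{(2\pi)^2}\,e^{-i\bm\Delta_\perp\cdot\bm b_\perp}\tilde L^i,\qquad
\tilde L^i=-i\epsilon_\perp^{ik}\left[\frac{\partial\tilde T^{0z}}{\partial\Delta^k}-\frac{\partial\tilde T^{0k}}{\partial\Delta^z}\right]_{\Delta^z=0},
\label{Ldef}
\end{equation}
where $i,k$ are now transverse, $\epsilon_\perp^{12}=1$, and derivatives are taken at fixed $P^z$. The spin and TAM distributions are the transforms of $\tilde S^i$ and $\tilde J^i=\tilde L^i+\tilde S^i$ at $\Delta^z=0$. All our results are statements about these amplitudes. As usual, the integral of a distribution over the plane is identified with its amplitude at $\bm\Delta_\perp=\bm 0$.

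For a pivot displaced by $\bm R$, the transverse TAM and boost amplitudes are~\cite{LMSW2}
\begin{equation}
\tilde J_R^i=\tilde J^i-\tfrac12\epsilon_\perp^{ik}\{R^k,\tilde T^{0z}\},\qquad
\tilde K_R^i=i\frac{\partial\tilde T^{00}}{\partial\Delta^i}+\tfrac12\{R^i,\tilde T^{00}\}.
\label{pivot}
\end{equation}
With $E_P=\sqrt{M^2+(P^z)^2}$, the centers of energy and of mass are at $\bm R_E=\bm P\times\bm\Sigma/[E_P(E_P+M)]$ and $\bm R_M=-(E_P/M)\bm R_E$~\cite{Lorce18,Lorce21}. The extra terms in Eq.~\eqref{pivot} are EF amplitudes, given for any spin by Eqs.~\eqref{BF} and~\eqref{boost}. The only quantity that refers to $\Delta^z\neq0$ is the last term of Eq.~\eqref{Ldef}.

\subsection{Reduction to the Elastic Frame}

The Lorentz transformations that fix $P$ rotate $\Delta$, and one of them removes $\Delta^z$. Let $\Gamma$ be the generator that turns $\bm e$ toward $\hat{\bm z}$ in the BF. In the GF it acts on a four-vector as
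\begin{equation}
(\Gamma V)^0=\gamma\beta V^e,\qquad(\Gamma V)^z=\gamma V^e,\qquad(\Gamma V)^e=-\gamma(V^z-\beta V^0),\qquad(\Gamma V)^n=0,
\end{equation}
and on a tensor as a sum over its indices. Write $\bm q=|\bm q|(\bm e\cos\chi+\hat{\bm z}\sin\chi)$, and let $\Delta_{\rm EF}=(0,|\bm q|\bm e)$ be the transverse momentum transfer with the same $t$. We find, for any spin and any local tensor operator,
\begin{equation}
\mathcal M(P,\Delta)=e^{i(\omega_+-\omega+\chi)\Sigma^n}\left[e^{\chi\Gamma}\mathcal M(P,\Delta_{\rm EF})\right]e^{i(\omega_--\omega-\chi)\Sigma^n}.
\label{finite}
\end{equation}

Indeed, rotational covariance in the BF states that
\begin{equation}
B(\bm q)=e^{i\chi\Sigma^n}\,\mathcal R_\chi B(|\bm q|\bm e)\,e^{-i\chi\Sigma^n},
\end{equation}
where $\mathcal R_\chi$ rotates the Lorentz indices by the angle $-\chi$ about $\bm n$. The configurations $(P,\Delta)$ and $(P,\Delta_{\rm EF})$ have the same $m$ and the same boost $\Lambda$. Applying Eq.~\eqref{boost} to both, and using $\Lambda\mathcal R_\chi\Lambda^{-1}=e^{\chi\Gamma}$, gives Eq.~\eqref{finite}. Thus the EF amplitudes at a given $P^z$ determine the full 3D distributions at that $P^z$.

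We now differentiate at $\Delta^z=0$. The quantities $t$, $P^0$, $\omega$, $\Delta_{\rm EF}$ and $p'^0p^0$ are even in $\Delta^z$ and do not contribute. Since $\partial\chi/\partial q^z=1/Q$, Eq.~\eqref{domega} shows that the two angles in Eq.~\eqref{finite} have $q^z$ derivatives $\pm\cos\omega/Q$. Therefore
\begin{equation}
\gamma Q\,\frac{\partial\tilde O}{\partial\Delta^z}=i\cos\omega\,[\Sigma^n,\tilde O]+\Gamma\tilde O\qquad\text{at }\Delta^z=0 .
\label{ward}
\end{equation}
For the momentum density we need
\begin{equation}
(\Gamma\tilde T)^{0n}=\gamma\beta\tilde T^{en},\qquad
(\Gamma\tilde T)^{0e}=\gamma\left(\beta\tilde T^{ee}+\beta\tilde T^{00}-\tilde T^{0z}\right).
\end{equation}
Covariance under rotations about $z$ shows that the derivative of $\tilde T^{0z}$ along $\bm n$ is $-i[\Sigma^z,\tilde T^{0z}]/Q$. Inserting these relations in Eq.~\eqref{Ldef}, we obtain our main result,
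\begin{equation}
\boxed{\;\begin{aligned}
Q\tilde L^e&=-[\Sigma^z,\tilde T^{0z}]+i\beta\,\tilde T^{en}-\frac{\cos\omega}{\gamma}\,[\Sigma^n,\tilde T^{0n}],\\
Q\tilde L^n&=i\,\partial_Q\big(Q\tilde T^{0z}\big)-i\beta\big(\tilde T^{00}+\tilde T^{ee}\big)+\frac{\cos\omega}{\gamma}\,[\Sigma^n,\tilde T^{0e}].
\end{aligned}\;}
\label{main}
\end{equation}
Here $\partial_Q$ is taken at fixed $\bm e$ and $P^z$, and every amplitude on the right is evaluated in the EF.

Up to a factor $-i$, the left-hand sides are the amplitudes of the divergence and the curl of $\bm L_\perp(\bm b_\perp)$. The transverse OAM is thus fixed by the two-dimensional distributions of energy, momentum and transverse stress. We did not use parity, time reversal, conservation or symmetry of the tensor. Equation~\eqref{main} therefore also holds for a single flavor, for the Belinfante tensor, and for the parity-odd tensor of Ref.~\cite{Won}.

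The argument carries over to the LF, with $a^\pm=(a^0\pm a^z)/\sqrt2$. LF helicity states are not rotated by longitudinal boosts, and they coincide with canonical states at infinite momentum~\cite{Melosh}. Equation~\eqref{boost} thus holds for them with $\omega_\pm$ replaced by their limits as $P^z\to\infty$ at fixed $\bm q$, for which $\cos\omega=M/m$. Since $\Delta^+=P^+q^z/m$, we get
\begin{equation}
P^+Q\,\frac{\partial\mathcal M_{\rm LF}}{\partial\Delta^+}=iM[\Sigma^n,\mathcal M_{\rm LF}]+m\,\Gamma\mathcal M_{\rm LF}\qquad\text{at }\Delta^+=0 .
\end{equation}
The first moment in $r^-$, which enters the transverse LF OAM, is therefore fixed by amplitudes at $\Delta^+=0$.

\subsection{Target of Arbitrary Spin}

Define the Wigner map $W[X]=e^{i\omega\Sigma^n}Xe^{i\omega\Sigma^n}$. Between eigenstates of $\Sigma^n$ with eigenvalues $k'$ and $k$, it is just multiplication by $e^{i(k'+k)\omega}$. For any spin, the amplitudes are
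\begin{equation}
\begin{aligned}
\tilde L^n&=i\,\partial_QW[U]+\frac1\gamma W[X^n],&
\tilde S^n&=\frac1\gamma\sum_{\ell\ \rm odd}\mathcal S_\ell\,W[Y^\ell_n],\\
\tilde L^e&=-\frac1Q\big[\Sigma^z,W[U]\big]+\frac1\gamma W[X^e],\qquad&
\tilde S^e&=\frac1\gamma\sum_{\ell\ \rm odd}W\big[\mathcal S_\ell Y^\ell_e+\mathcal G_\ell QY^\ell\big].
\end{aligned}
\label{closed}
\end{equation}
With $c=\cos\omega$ and all polynomials evaluated at $\bm q=Q\bm e$, the three matrices are
\begin{align}
U={}&\gamma\beta\sum_{\ell\ \rm even}\left[(\mathcal E_\ell+\mathcal C_\ell)Y^\ell+\mathcal H_\ell Y^\ell_{zz}\right]
-\frac{i\gamma Q}{2}\sum_{\ell\ \rm odd}\left[(1+\beta^2)\mathcal L_\ell+2\beta^2\mathcal S_\ell\right]Y^\ell_n,
\label{U}\\
X^n={}&\frac12\sum_{\ell\ \rm odd}\mathcal L_\ell Y^\ell_n
-i\beta\sum_{\ell\ \rm even}\Big\{\mathcal D_\ell QY^\ell+\mathcal F_\ell\left[(2-c)Y^\ell_e+cQY^\ell_{zz}\right]\nonumber\\
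&\hspace{4.2cm}+\mathcal H_\ell\Big[cY^\ell_{zze}+\frac{1-c}{Q}\big(Y^\ell_{ee}-Y^\ell_{zz}\big)\Big]\Big\},
\label{Xn}\\
X^e={}&\frac c2\sum_{\ell\ \rm odd}\mathcal L_\ell\big(Y^\ell_e-QY^\ell_{zz}\big)
+i\beta\sum_{\ell\ \rm even}\Big\{\mathcal F_\ell Y^\ell_n+\mathcal H_\ell\Big[cY^\ell_{zzn}+\frac{1-c}{Q}Y^\ell_{en}\Big]\Big\}.
\label{Xe}
\end{align}
The terms with $U$ describe longitudinal momentum at a transverse lever arm. The terms with $X$ describe transverse momentum at a longitudinal lever arm. Their even-$\ell$ part is momentum that the boost generates from BF stresses, and it generalizes the $D$-term contribution found in Ref.~\cite{LMSW1}.

To derive these expressions, put $V^k=B^{0k}+\beta B^{zk}$ for $k=e,n,z$. In the EF, Eq.~\eqref{boost} gives $\tilde T^{0z}=W[U]$ with
\begin{equation}
U=\gamma\left(\beta B^{00}+B^{0z}+\beta^2B^{z0}+\beta B^{zz}\right),
\label{UB}
\end{equation}
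which is Eq.~\eqref{U}. It also gives $\tilde T^{0z}-\beta\tilde T^{00}=W[V^z]/\gamma$ and, for transverse $i,k$,
\begin{equation}
\tilde T^{0k}=W[V^k],\qquad \tilde T^{ik}=W[B^{ik}]/\gamma,\qquad \tilde S^k=W[B_S^k]/\gamma .
\end{equation}
Since $W$ commutes with $[\Sigma^n,\,\cdot\,]$, Eq.~\eqref{main} takes the form~\eqref{closed} with
\begin{equation}
QX^n=i(V^z-\beta B^{ee})+c\,[\Sigma^n,V^e],\qquad QX^e=i\beta B^{en}-c\,[\Sigma^n,V^n].
\label{XV}
\end{equation}
Suppressing the label $\ell$ and its sum, the components needed from Eq.~\eqref{BF} are
\begin{equation}
\begin{gathered}
B^{0e}=0,\qquad B^{0n}=\tfrac i2Q\mathcal LY_z,\qquad B^{0z}=-\tfrac i2Q\mathcal LY_n,\\
B^{ze}=\mathcal FQY_z+\mathcal HY_{ze},\qquad B^{en}=\mathcal FQY_n+\mathcal HY_{en},\qquad B^{zn}=\mathcal HY_{zn},\\
B^{ee}-B^{zz}=\mathcal DQ^2Y+2\mathcal FQY_e+\mathcal H(Y_{ee}-Y_{zz}).
\end{gathered}
\end{equation}
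The commutators follow by differentiating the covariance relation $i[\Sigma^n,Y]=q^eY_z-q^zY_e$:
\begin{equation}
i[\Sigma^n,Y_z]=QY_{zz}-Y_e,\qquad
i[\Sigma^n,Y_{zn}]=QY_{zzn}-Y_{en},\qquad
i[\Sigma^n,Y_{ze}]=QY_{zze}+Y_{zz}-Y_{ee}.
\end{equation}
Substitution in Eq.~\eqref{XV} yields Eqs.~\eqref{Xn} and~\eqref{Xe}.

We next determine which polarizations contribute. Expand the amplitudes in the Hermitian tensor operators of rank $\ell$ that transform like the real spherical harmonics $P_\ell^\mu(\cos\vartheta)\cos\mu\varphi$ and $P_\ell^\mu(\cos\vartheta)\sin\mu\varphi$, with polar axis $\hat{\bm z}$ and $\varphi$ measured from $\bm e$. \emph{Only operators with $\ell+\mu$ even occur, and each occurs in just one of the components $e$ and $n$.} There are $\ell+1$ such operators of rank $\ell$, so the number of multipole amplitudes is
\begin{equation}
\sum_{\ell=0}^{2j}(\ell+1)=(j+1)(2j+1).
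\label{count}
\end{equation}

For the proof, let $\Theta$ be the linear map that reverses matrix products, fixes $\Sigma^e$ and $\Sigma^n$, and sends $\Sigma^z$ to $-\Sigma^z$. It is the transposition in a basis where $\Sigma^e$, $\Sigma^n$ are real and $\Sigma^z$ is imaginary. On tensor operators it acts as the reflection $z\to-z$, that is, as $(-1)^{\ell+\mu}$. Every polynomial in Eqs.~\eqref{closed}--\eqref{Xe} carries an even number of $z$ derivatives and is therefore even under $\Theta$. Both $W$ and $[\Sigma^z,\,\cdot\,]$ commute with $\Theta$, which proves the first claim. Next, conjugation by $e^{i\pi\Sigma^n}$ multiplies a derivative of $Y^\ell$ by $(-1)^\ell$, and by a further sign for each $n$ derivative. The $n$ components in Eq.~\eqref{closed} are thus even and the $e$ components odd. Each of the tensor operators has a definite sign under this conjugation, which proves the second claim.

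The count~\eqref{count} cannot be lowered for the OAM. For odd $\ell$ and $P^z=0$, the leading term in $Q$ of rank $\ell$ in $\tilde L^i$ is $\frac12(\ell+1)\mathcal L_\ell(0)Y^\ell_i$. For even $\ell$, the form factor $\mathcal E_\ell$ contributes $-iP^z\epsilon_\perp^{ik}\,\partial(\mathcal E_\ell Y^\ell/m)/\partial\Delta^k$ at first order in $P^z$. Since $P_\ell^\mu(0)\neq0$ for even $\ell+\mu$, the polynomial $Y^\ell$ contains all allowed cosine operators, as does $Y^\ell_e=\ell Y^\ell/Q$ for $\ell>0$, and $Y^\ell_n$ contains all allowed sine operators. Hence none of the amplitudes vanishes identically for generic form factors.

A longitudinally polarized state has only $\mu=0$ multipoles, so only even $\ell$ contribute and the distributions depend on $|s^z|$ alone. For $j=1/2$ this explains why longitudinally polarized and unpolarized targets have the same distributions~\cite{LMSW1}. For a moving target with $j\geq1$ that equality fails in general.

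\subsection{Spin-0 and Spin-1/2 Targets}

We compare with Ref.~\cite{LMSW1}, using its form factors $A$, $D$, $J$, $S$, $L=J-S$, $G_A=2S$ and $G_P$. For spin 0, one has $\mathcal E_0+\mathcal C_0=mA$ and $\mathcal D_0=D/4m$. Equation~\eqref{closed} gives $\tilde L^e=0$ and
\begin{equation}
\tilde L^n=-i\sqrt\tau\left[4MP^z\frac{dA}{dt}+\frac{MP^z}{2(P^0)^2}D\right],
\end{equation}
which is the known result, since $\epsilon_\perp^{ik}e^k=-n^i$.

For spin 1/2, one has $\bm\Sigma=\bm\sigma/2$ and
\begin{equation}
\mathcal E_0+\mathcal C_0=\frac{2m^2A+tJ}{2M},\quad\ \mathcal D_0=\frac{D}{4M},\quad\ \mathcal L_1=2L,\quad\ \mathcal S_1=G_A,\quad\ \mathcal S_1+Q^2\mathcal G_1=\frac Mm(G_A-\tau G_P).
\end{equation}
The map $W$ multiplies $1$ and $\sigma^n$ by $e^{i\omega\sigma^n}$ and leaves $\sigma^e$ unchanged. With Eq.~\eqref{omega} we find $W[U]=u+iQg\,\sigma^n$, where
\begin{equation}
\begin{aligned}
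u&=P^z\left[\frac{P^0+M(1+\tau)}{P^0+M}A+\frac{tJ}{2MP^0}-\frac{tL}{4P^0(P^0+M)}\right],\\
g&=\frac{(P^z)^2A}{2M(P^0+M)}-\frac{(P^z)^2J}{MP^0}-\frac{L\cos\omega}{2\gamma}.
\end{aligned}
\end{equation}
The amplitudes of Ref.~\cite{LMSW1} are defined by $\tilde L^n=-i\sqrt\tau\tilde L_1^U+(\tilde L_0^T-\frac\tau2\tilde L_2^T)\sigma^n$ and $\tilde L^e=(\tilde L_0^T+\frac\tau2\tilde L_2^T)\sigma^e$. Equation~\eqref{closed} gives
\begin{equation}
\begin{gathered}
\tilde L_1^U=4M\frac{du}{dt}+\frac{\beta D\cos\omega}{2\gamma}-\frac{ML\sin\omega}{\gamma Q},\qquad
\tilde L_0^T=-\frac{d(tg)}{dt}+\frac{L\cos\omega}{2\gamma}+\frac{\beta QD\sin\omega}{8M\gamma},\\
\tilde L_2^T=-8M^2\frac{dg}{dt}-\frac{\beta MD\sin\omega}{\gamma Q}.
\end{gathered}
\end{equation}
These coincide with the three OAM amplitudes of that work. Its three spin amplitudes follow in the same way from $\tilde S^n=G_A(\sigma^n\cos\omega+i\sin\omega)/2\gamma$ and $\tilde S^e=M(G_A-\tau G_P)\sigma^e/2P^0$.

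\subsection{Spin-1 Target}

Let $\Pi=(\Sigma^n)^2$, $Z=(\Sigma^z)^2-(\Sigma^e)^2$ and $N=\{\Sigma^e,\Sigma^n\}$. For a spin-1 target such as the deuteron, we find
\begin{equation}
\begin{aligned}
\tilde L^n&=i\lambda_0(1-\Pi)+i\lambda_1\Pi+\lambda_2\Sigma^n+i\lambda_3Z,\qquad&
\tilde S^n&=\frac{\mathcal S_1}{\gamma}\left(\Sigma^n\cos2\omega+i\,\Pi\sin2\omega\right),\\
\tilde L^e&=\lambda_4\Sigma^e+i\lambda_5N,&
\tilde S^e&=\frac{\mathcal S_1+Q^2\mathcal G_1}{\gamma}\left(\Sigma^e\cos\omega+iN\sin\omega\right).
\end{aligned}
\end{equation}
The six real OAM amplitudes are
\begin{equation}
\begin{aligned}
\lambda_0&=\partial_Qu_0-\frac{v_0}{\gamma},\qquad&
\lambda_2+i\lambda_1&=i\,\partial_Q\zeta+\frac{e^{2i\omega}}{\gamma}\left(\frac{\mathcal L_1}{2}-iv_1\right),\\
\lambda_3&=\partial_Qu_3-\frac{v_3}{\gamma},&
\lambda_4+i\lambda_5&=\frac{i(\zeta-u_0+u_3)}{Q}+\frac{e^{i\omega}}{\gamma}\left(\frac{c\mathcal L_1}{2}+iw\right).
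\end{aligned}
\end{equation}
Here $\zeta=(u_1-iu_2)e^{2i\omega}$ and, with $f=Q^2(\mathcal E_2+\mathcal C_2)$ and $d=Q^2\mathcal D_2+4\mathcal F_2$,
\begin{equation}
\begin{aligned}
u_0&=\gamma\beta\left[\mathcal E_0+\mathcal C_0+\tfrac13(f+2\mathcal H_2)\right],\qquad& v_0&=\beta Q\left(\mathcal D_0+\tfrac13d\right),\\
u_1&=\gamma\beta\left[\mathcal E_0+\mathcal C_0-\tfrac16(f+2\mathcal H_2)\right],& v_1&=\beta Q\left(\mathcal D_0-\tfrac16d\right),\\
u_2&=\tfrac12\gamma Q\left[(1+\beta^2)\mathcal L_1+2\beta^2\mathcal S_1\right],& w&=\beta\left[Q\mathcal F_2+(1-c)\mathcal H_2/Q\right],\\
u_3&=\gamma\beta\left(\mathcal H_2-\tfrac12f\right),& v_3&=-\tfrac12\beta Q^3\mathcal D_2-2\beta(1-c)\left(Q\mathcal F_2+\mathcal H_2/Q\right).
\end{aligned}
\end{equation}

To obtain them, insert $\Sigma^{ee}=\frac13-\frac12(\Pi+Z)$, $\Sigma^{zz}=\frac13-\frac12(\Pi-Z)$ and $\Sigma^{en}=\frac12N$ in Eqs.~\eqref{U}--\eqref{Xe}. This gives
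\begin{equation}
\begin{gathered}
U=u_0(1-\Pi)+u_1\Pi-iu_2\Sigma^n+u_3Z,\\
X^n=\tfrac12\mathcal L_1\Sigma^n-i\left[v_0(1-\Pi)+v_1\Pi+v_3Z\right],\qquad X^e=\tfrac12c\mathcal L_1\Sigma^e+iwN .
\end{gathered}
\end{equation}
The map $W$ fixes $1-\Pi$ and $Z$, multiplies $\Pi\pm\Sigma^n$ by $e^{\pm2i\omega}$, and multiplies $\Sigma^e\pm N$ by $e^{\pm i\omega}$. The remaining commutators are $[\Sigma^z,\Sigma^n]=-i\Sigma^e$ and $[\Sigma^z,\Pi]=[\Sigma^z,Z]=-iN$.

For longitudinal polarization the expectation value of $\tilde L^e$ vanishes. That of $\tilde L^n$ is $i(\lambda_1-\lambda_3)$ for $s^z=0$ and $\frac i2(\lambda_0+\lambda_1+\lambda_3)$ for $s^z=\pm1$. The OAM then circulates around the direction of motion, with a profile that depends on the tensor polarization.

\subsection{Transverse Spin Sum Rule and Infinite-Momentum Limit}

At $Q=0$, Eq.~\eqref{U} gives $\tilde T_a^{0z}=P^z\mathsf x_a$, where
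\begin{equation}
\mathsf x_a=\frac1M\left[\mathcal E_{0,a}+\mathcal C_{0,a}+2\mathcal H_{2,a}\Sigma^{zz}\right]_{t=0}
\end{equation}
is the momentum fraction carried by $a$. For small $Q$ we have $P^z\omega=\frac12(\gamma_0-1)Q+O(Q^3)$ with $\gamma_0=E_P/M$, and $X^n\to\frac12\mathcal L_1(0)\Sigma^n$. We let $Q\to0$ in the $n$ components of Eq.~\eqref{closed}. Since the direction $\bm n$ is arbitrary, this gives
\begin{equation}
\int d^2b_\perp\,S^i_{\perp,a}=\frac{\mathcal S_{1,a}(0)}{\gamma_0}\Sigma^i,\qquad
\int d^2b_\perp\,J^i_{\perp,a}=\gamma_0\left[\mathcal L_{1,a}(0)+\mathcal S_{1,a}(0)\right]\Sigma^i-\frac{\gamma_0-1}{2}\{\Sigma^i,\mathsf x_a\}.
\label{norm}
\end{equation}
Poincar\'e symmetry fixes the total momentum and the total rest-frame angular momentum for any spin~\cite{CLL}. In our notation these constraints read $\sum_a\mathsf x_a=1$ and $\sum_a[\mathcal L_{1,a}(0)+\mathcal S_{1,a}(0)]=1$. Hence
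\begin{equation}
\sum_a\int d^2b_\perp\,J^i_{\perp,a}(\bm b_\perp,P^z)=\Sigma^i
\label{sumrule}
\end{equation}
for every $j$ and $P^z$. Equation~\eqref{pivot} then gives $\Sigma^i/\gamma_0$ about the center of energy and $\gamma_0\Sigma^i$ about the center of mass. Our distributions therefore reproduce the known integrated sum rules~\cite{BLT,Lorce18,Lorce21}.

The distributions diverge as $P^z\to\infty$~\cite{LMSW1}, although their integral~\eqref{sumrule} stays constant. For the nucleon, Ref.~\cite{LMSW2} related rescaled distributions to LF ones in this limit, and a twist-two distribution of transverse angular momentum was constructed in Ref.~\cite{GJS}. Dividing by $P^z$ sends the right-hand side of Eq.~\eqref{sumrule} to zero, so we keep the next order as well. Let
\begin{equation}
\mathbb A(\bm\Delta_\perp)=\left.\frac{\mathcal M_{\rm LF}[\hat T^{++}]}{2(P^+)^2}\right|_{\Delta^+=0}=\frac1m\,W_\infty\!\left[B^{00}+B^{0z}+B^{z0}+B^{zz}\right]
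\end{equation}
be the amplitude of the LF momentum density, where $W_\infty$ is the limit of $W$. For any spin we find
\begin{equation}
\tilde J^i=-i\epsilon_\perp^{ik}\frac{\partial}{\partial\Delta^k}\left[P^z\,\mathbb A-\frac i2\big\{\bm\Sigma\cdot(\hat{\bm z}\times\bm\Delta_\perp),\mathbb A\big\}\right]+O\!\left(\frac1{P^z}\right),
\label{IMF}
\end{equation}
uniformly on bounded sets of $\bm\Delta_\perp$.

To prove this, note that the spin terms and the $X$ terms in Eq.~\eqref{closed} are bounded matrices multiplied by $1/\gamma=O(1/P^z)$. Only the transverse derivative of $W[U]$ remains. Since $\beta=1+O((P^z)^{-2})$, Eq.~\eqref{UB} gives $W_\infty[U]=P^z\mathbb A+O(1/P^z)$. Equation~\eqref{omega} gives $\omega=\omega_\infty-Q/(2P^z)+O((P^z)^{-2})$. Therefore
\begin{equation}
W[U]=P^z\mathbb A-\tfrac i2\{Q\Sigma^n,\mathbb A\}+O(1/P^z).
\end{equation}
Both $U/P^z$ and $\omega\Sigma^n$ are smooth functions of $\bm\Delta_\perp$ and $1/P^z$, so this expansion may be differentiated. Equation~\eqref{IMF} follows.

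In position space, the two terms of Eq.~\eqref{IMF} are
\begin{equation}
J^i_{\rm div}=P^z\epsilon_\perp^{ik}\,b^k\,\mathbb A(\bm b_\perp),\qquad
J^i_{\rm fin}=\tfrac12\epsilon_\perp^{ik}\,b^k\,\big\{\bm\Sigma\cdot(\hat{\bm z}\times\bm\nabla_\perp),\mathbb A(\bm b_\perp)\big\}.
\end{equation}
Both involve only the twist-two operator $\hat T^{++}$, that is, the second Mellin moments of the unpolarized generalized parton distributions at zero skewness. By Eq.~\eqref{norm}, the divergent term integrates to zero once quarks and gluons are summed. The finite term integrates to $\frac12\{\Sigma^i,\mathsf x_a\}$, and its sum over $a$ is the full right-hand side of Eq.~\eqref{sumrule}. At large momentum, the transverse spin sum rule thus arises entirely from the $1/P^z$ difference between the Wigner rotation and its LF limit.

\section{Conclusions\label{sec4}}

We have shown that the matrix elements of a local tensor operator in the generic frame are determined by those in the elastic frame at the same target momentum. The transverse OAM distribution of a massive target of any spin then follows from its two-dimensional EMT distributions through Eq.~\eqref{main}. The distributions about other pivots and the boost distributions require no further input.

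We evaluated the transverse OAM, spin and TAM distributions in closed form in terms of BF multipoles. They involve only polarization multipoles with $\ell+\mu$ even, which gives $(j+1)(2j+1)$ amplitudes. The formulas reproduce the known spin-0 and spin-1/2 results, provide the six spin-1 amplitudes, and satisfy the transverse spin sum rule for all $j$. At large momentum, the LF momentum density fixes the TAM distribution up to terms that vanish in the limit.

Our analysis is kinematical and takes the form factors as input. Like those of Ref.~\cite{LMSW1}, the distributions are quasi-densities in the phase-space sense, and we do not claim a probabilistic interpretation at finite momentum.

\end{document}
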